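\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A nonlinear Kozlov theorem and exponentially small resonance errors for monotone elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical homogenization methods evaluate an effective constitutive law on samples of finite side $R$, which causes a resonance error. The known ways of reducing this error to arbitrary order have been analysed for linear problems. We treat strongly monotone nonlinear systems in quasi-periodic media with unknown frequencies, in any dimension and without smallness assumptions. The local problem consists of implicit time steps for a nonlinear parabolic system. For Diophantine frequencies, its error decays faster than every power of $R$ if the law is smooth, and like $\exp(-cR^a)$ if it is analytic. This holds for all such lattice and finite element systems, and for all differential systems whose correctors have no local singularities. The main step is a nonlinear version of Kozlov's theorem, valid for every frequency matrix: the corrector gradient is a smooth function on the torus of phases if and only if it has no local singularities. The proof uses neither a maximum principle nor the De Giorgi--Nash theory, which fail for systems.
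\end{abstract}

\section{Introduction}

Heterogeneous materials are often simulated by coupling a coarse discretization of an effective equation with local computations that resolve the microstructure, see Refs.~\cite{HW,AEEV}. A local computation needs an artificial boundary condition and a finite averaging window. Both pollute the effective law, and the result is called the \emph{resonance error}. Its reduction is well understood for linear equations. Much less is known for nonlinear systems, although for them a new local problem has to be solved for every macroscopic load.

Our model problem is the system
\[
-\nabla\cdot A(\Lambda x/\eps,\nabla u^\eps)=f\quad\text{in }\Omega\subset\R^d,\qquad u^\eps=0\quad\text{on }\partial\Omega,
\]
for $u^\eps:\Omega\to\R^m$. The law $A(\theta,p)$ depends on a phase $\theta\in\T^n=\R^n/\Z^n$ and is strongly monotone in $p$. The matrix $\Lambda\in\R^{n\times d}$ contains the frequencies, and the numerical method does not know it. Quasi-periodicity arises even for periodic materials: on a uniform mesh that is incommensurate with the period, the discrete equations are quasi-periodic.

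For non-resonant frequencies the homogenized law is
\begin{equation}\label{A0}
A^0(\xi)=\int_{\T^n}A(\theta,E(\theta))\,d\theta ,
\end{equation}
cf.\ Ref.~\cite{BCD}. Formally, $E=\xi+D\Phi$ with $D=\Lambda^T\nabla_\theta$, and $E$ solves the cell problem $D\cdot A(\theta,E)=0$ on $\T^n$. In practice one solves a Dirichlet problem on the cube $K_R=(-R/2,R/2)^d$ and averages the flux. The error is then of order $R^{-1}$ already for linear periodic media, and the bound for monotone periodic problems in Ref.~\cite{AH} is $R^{-1/2}$.

High order averaging of a quasi-periodic flux relies on the smoothness of $E$ on the whole torus. The cell problem is elliptic in only $d$ of the $n$ directions. For a linear law this does no harm, because the equation can be differentiated in $\theta$ any number of times and the energy estimate closes. For a nonlinear law one differentiation gives $E\in H^1(\T^n)$. A second one produces a term quadratic in $\nabla_\theta E$, and the argument stops. Our goal is to overcome this obstruction for systems and to deduce exponentially small resonance errors.

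\subsection{Existing approaches}

\emph{a) Modified local problems.} Gloria \cite{Glo} combined a zero order term with filtered averages. Gloria and Habibi \cite{GH} reached any prescribed algebraic order by extrapolation, also in smooth Diophantine media. Other proposals use the wave equation \cite{AR} or averages over the sample size \cite{CDE}. Our starting point is the parabolic local problem of Abdulle, Arjmand and Paganoni \cite{AAP}, which was inspired by Mourrat \cite{Mou}; see also Ref.~\cite{AAP2}. For a linear scalar equation with Lipschitz periodic coefficients, they bound the error by $C(R^{-q-1}+e^{-cR})$, where $q$ is the order of the filter. All these analyses concern linear equations.

\emph{b) Regularity of correctors.} Kozlov \cite{Koz} constructed smooth correctors for linear operators with smooth coefficients and Diophantine frequencies. The linear theory has since been extended to almost periodic coefficients \cite{AGK}, to several scales \cite{NZ,NXZ}, and to arbitrary frequencies \cite{NWXZ}. For nonlinear elliptic equations there are perturbative results of KAM type \cite{Koz2,Mos}. Nonlinear random media are treated under mixing assumptions by Armstrong, Ferguson and Kuusi \cite{AFK} in the scalar case, and by Fischer and Neukamm \cite{FN} and Clozeau and Gloria \cite{CG}. We know of no earlier non-perturbative smoothness theorem for nonlinear quasi-periodic systems.

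From Ref.~\cite{AFK} we take the idea of applying large-scale regularity to the linearized equation. Our linear estimate adapts the methods of Refs.~\cite{AL,GNO,CP,MS}. The difficulty is a circularity: the linearized coefficient is only as regular as the unknown solution. We break it by averaging over a large scale, at which the constants of the linear estimate no longer depend on the smoothness of the coefficient. Morrey's inequality on the torus then turns mean square convergence of regularized correctors into uniform convergence.

Section~\ref{s:not} fixes the notation and Section~\ref{s:main} states the results. Section~\ref{s:reg} proves the regularity theorem, Section~\ref{s:err} estimates the resonance error, and Section~\ref{s:cost} bounds the cost. The linear estimate is proved in the appendix.

\section{Notations and definitions}\label{s:not}

We treat two settings at once.
\begin{itemize}
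\item[(C)] $\X=\R^d$, $N=d$, and $\nabla$ is the gradient.
\item[(D)] $\X=\Z^d$ and $\nabla u=(u(\cdot+v_i)-u)_{i\le N}$, for a stencil $v_1,\dots,v_N\in\Z^d$ whose first $d$ elements are the unit vectors $\mathbf e_i$. Integrals over $\X$ are sums. To average a lattice function over a cube, we extend it as a constant on each cell $x+[0,1)^d$.
\end{itemize}
The following notation is common to both.
\begin{itemize}
\item Gradients take values in $\M=\R^{m\times N}$, and $\nabla^*$ is the formal adjoint of $\nabla$. Integrals without a domain are over $\X$.
\item We fix $0<\alpha\le1\le\beta$. A field $b$ of linear maps of $\M$ is \emph{elliptic} if $bp\cdot p\ge\alpha|p|^2$ and $|bp|\le\beta|p|$ pointwise. A constant is \emph{structural} if it depends only on $d,m,\alpha,\beta$ and the stencil.
\item For a cube $Q$, the cube $tQ$ is its concentric dilate. For $r\ge1$ we set
\[
|F|_r=\Big(\fint_{K_r}|F|^2\Big)^{1/2},\qquad \|F\|_r=\sup_{y\in\X}|F(\cdot+y)|_r .
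\]
Every cube $Q$ of side at least $r$ satisfies $\fint_Q|F|^2\le C\|F\|_r^2$.
\item The operator $D$ on $\T^n$ is defined by $(D\Psi)(\theta+\Lambda x)=\nabla_x[\Psi(\theta+\Lambda x)]$. Thus $\widehat{D\Psi}(k)=\hat\Psi(k)\otimes\omega(k)$, where
\[
\omega_i(k)=2\pi\mathrm i\,k\cdot\Lambda\mathbf e_i\ \text{ in (C)},\qquad \omega_i(k)=e^{2\pi\mathrm i k\cdot\Lambda v_i}-1\ \text{ in (D)}.
\]
\item $\Pi$ is the orthogonal projection of $L^2(\T^n;\M)$ onto the closure of the range of $D$. It is a Fourier multiplier.
\item The small divisors are measured by $\delta(J)=\min_{0<|k|\le J}\max_{i\le d}|\omega_i(k)|$. The matrix $\Lambda$ is \emph{non-resonant} if $\delta(J)>0$ for all $J$.
\end{itemize}

Unless stated otherwise, we assume that
\begin{equation}\label{hyp}
A\in C^\infty(\T^n\times\M;\M),\qquad \partial_pA\ \text{is elliptic},\qquad |\partial_\theta A(\theta,p)|\le\beta(1+|p|).
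\end{equation}
No variational structure is required. We write $A_\theta(x,p)=A(\theta+\Lambda x,p)$. For a load $\xi\in\M$, the cell problem is
\begin{equation}\label{cell}
E\in\xi+\Pi L^2(\T^n;\M),\qquad \Pi A(\cdot,E)=0 .
\end{equation}
It has a unique solution by strong monotonicity, and $A^0(\xi)$ is defined by \eqref{A0}.

We recall the basic energy inequality. Suppose that $F\cdot\nabla z\ge\alpha|\nabla z|^2$ and $|F|\le\beta|\nabla z|$ pointwise, and let $\psi\ge0$ be Lipschitz on $\R^d$. The product rule and Young's inequality give
\begin{equation}\label{W}
\int F\cdot\nabla(\psi^2z)\ge\frac\alpha2\int\psi^2|\nabla z|^2-C\int L_\psi^2|z|^2 .
\end{equation}
Here $L_\psi=|\nabla\psi|$ in (C). In (D), $L_\psi(x)$ is the Lipschitz constant of $\psi$ on the ball of radius $2\max_i|v_i|$ around $x$.

Let $b$ be elliptic, let $Q$ have side $r$, and let $\nabla^*(b\nabla v)=0$ in $tQ$ with $t>1$. Then the Caccioppoli and Meyers inequalities hold, with a structural $p_0>2$:
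\begin{equation}\label{CM}
\fint_Q|\nabla v|^2\le\frac{C_t}{r^2}\inf_{c\in\R^m}\fint_{tQ}|v-c|^2,\qquad
\Big(\fint_Q|\nabla v|^{p_0}\Big)^{2/p_0}\le C_t\fint_{tQ}|\nabla v|^2 .
\end{equation}
The first follows from \eqref{W}. The second follows from the first by the Sobolev--Poincar\'e inequality and Gehring's lemma, see Ref.~\cite[Ch.~V]{Gia}. In (D) we require $r$ to be large in terms of $t$ and the stencil. The reverse H\"older inequality needed for Gehring's lemma is automatic on small cubes, since the functions are constant on cells.

\begin{definition}
Let $s\ge n+1$ be an integer and $\sigma>0$. Set $\varpi(t)=(1+\sigma t)^s$ in the \emph{smooth case} and $\varpi(t)=(1+\sigma t)^se^{\sigma t}$ in the \emph{analytic case}. We denote by $X$ the Hilbert space of functions on $\T^n$ with norm $\|F\|_X^2=\sum_k\varpi(|k|)^2|\hat F(k)|^2$. It is an algebra and embeds in $C^1(\T^n)$.
\end{definition}

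\begin{lemma}\label{l:weight}
Let $b$ be an elliptic field on $\T^n$ which is smooth, respectively analytic. For all small $\sigma$,
\[
\langle bF,F\rangle_X\ge\tfrac34\alpha\|F\|_X^2,\qquad \|bF\|_X\le\tfrac54\beta\|F\|_X .
\]
In particular, $F\mapsto\Pi(bF)$ is an isomorphism of $\Pi H^s(\T^n)$.
\end{lemma}

\begin{proof}
The weight is increasing and submultiplicative, so
\[
\big|\varpi(|k|)-\varpi(|k-l|)\big|\le(\varpi(|l|)-1)\,\varpi(|k-l|).
\]
Hence the commutator of $b$ with the multiplier $\varpi(|k|)$ maps $X$ to $L^2$ with norm at most $\sum_l(\varpi(|l|)-1)|\hat b(l)|$. This sum tends to $0$ with $\sigma$. The last assertion follows from the Lax--Milgram lemma.
\end{proof}

\begin{definition}
For $R>0$ and an integer $J\ge1$, the filter $\mu=\mu_{R,J}$ is the $J$-fold convolution of the uniform probability density on $\X\cap[-R/(4J),R/(4J)]^d$.
\end{definition}

The filter is a probability density supported in $\overline{K_{R/2}}$. Integrating an exponential, or summing a geometric series, gives
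\begin{equation}\label{filter}
\mu\le\Big(\frac{4J}R\Big)^d,\qquad
\Big|\int e^{2\pi\mathrm ik\cdot\Lambda x}\mu(x)\Big|\le\Big(\frac{8J}{R\max_{i\le d}|\omega_i(k)|}\Big)^J .
\end{equation}

\section{Main results}\label{s:main}

Given $R$ and $J$, set $\tau=(R/J)^2$ and $u_0=0$. For $j=1,\dots,J$, let $u_j$ be the unique solution of
\begin{equation}\label{local}
\frac{u_j-u_{j-1}}\tau+\nabla^*A_\theta(x,\xi+\nabla u_j)=0\ \text{ in }K_R,\qquad u_j=0\ \text{ outside }K_R .
\end{equation}
We approximate $A^0(\xi)$ by
\begin{equation}\label{approx}
A^0_{R,J}(\xi)=\int A_\theta(x,\xi+\nabla u_J)\,\mu(x).
\end{equation}
The method only evaluates the law at points of the sample. It does not use $\Lambda$, $n$ or $\theta$. For a linear law, the quotients $(u_j-u_{j-1})/\tau$ are the implicit Euler iterates for the parabolic problem of Ref.~\cite{AAP}. They are also related to the iterated resolvents of Refs.~\cite{GH,Mou}.

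\subsection{A nonlinear Kozlov theorem}

\begin{theorem}\label{t:reg}
Assume \eqref{hyp}. Let $d,m,n\ge1$, $\Lambda\in\R^{n\times d}$ and $\xi\in\M$ be arbitrary.
\begin{itemize}
\item[(i)] For every $\theta\in\T^n$ there is a field $E^\theta=\xi+\nabla\phi^\theta\in L^2_{\rm loc}(\X)$ with $\nabla^*A_\theta(x,E^\theta)=0$, such that
\[
E^{\theta+\Lambda y}=E^\theta(\cdot+y)\quad(y\in\X),\qquad \|E^\theta-E^{\theta'}\|_1\le C|\theta-\theta'|^{1/2},
\]
and $E^\theta=E(\theta+\Lambda\,\cdot)$ for almost every $\theta$.
\item[(ii)] Call $\xi$ \emph{regular} if each $E^\theta$ is continuous on $\X$. Then $E\in C^\infty(\T^n)$ if and only if $\xi$ is regular. The regular loads form an open set, on which $E$ is jointly smooth in $(\theta,\xi)$ and $A^0$ is smooth. Both are real analytic there if $A$ is.
\end{itemize}
\end{theorem}

In setting (D) every load is regular. In setting (C) every load is regular whenever weak solutions are $C^1$. This is classical for $m=1$, for $d\le2$, and for systems of Uhlenbeck type $A=a(\theta,|p|^2)p$, see Refs.~\cite{Gia,Uhl}.

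\begin{remark}
Irregular loads exist in (C). \v Sver\'ak and Yan \cite{SY} found a smooth, uniformly convex $W$ with bounded Hessian and a minimizer $u:\R^3\to\R^5$ which is smooth away from $0$ and not $C^1$. Cut $u$ off and extend it periodically to a function $\phi$. Then $\nabla\cdot\partial_pW(\nabla\phi)$ is smooth with mean zero, so it equals $\nabla\cdot g$ for a smooth periodic $g$. For $A=\partial_pW(p)-g(\theta)$, $\Lambda=I$ and $\xi=0$, the cell solution is the discontinuous field $\nabla\phi$. By Theorem~\ref{t:reg}, such local singularities are the only obstruction to smoothness.
\end{remark}

\subsection{Exponential decay of the resonance error}

\begin{theorem}\label{t:res}
Assume \eqref{hyp} and let $\xi$ be regular. For every $s\ge1$ there are $C_0$ and $C$ such that, for all $\theta$, $J$ and $R$ with
\begin{equation}\label{window}
R\,\delta(J)\ge C_0J,
\end{equation}
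we have
\[
|A^0_{R,J}(\xi)-A^0(\xi)|\le CJ^{-s}.
\]
If $A$ is real analytic, there are $C_0,C,c>0$ such that \eqref{window} implies
\[
|A^0_{R,J}(\xi)-A^0(\xi)|\le Ce^{-cJ}.
\]
The constants depend on $A,\Lambda,\xi$, the stencil and, in the first case, $s$.
\end{theorem}

We say that $\Lambda$ is Diophantine with exponent $\kappa\ge0$ if $\delta(J)\ge cJ^{-\kappa}$ for some $c>0$. By the Borel--Cantelli lemma, almost every $\Lambda$ is Diophantine with every exponent $\kappa>n/d$.

\begin{corollary}\label{c:dio}
Assume \eqref{hyp}, let $\xi$ be regular, and let $\Lambda$ be Diophantine with exponent $\kappa$.
\begin{itemize}
\item[(a)] There is $\Phi\in C^\infty(\T^n)$ with $E=\xi+D\Phi$, so the corrector is bounded and quasi-periodic. It is analytic if $A$ is.
\item[(b)] If $J=\lfloor R^a\rfloor$ with $0<a<1/(1+\kappa)$, the error is $O(R^{-s})$ for every $s$.
\item[(c)] If $A$ is analytic and $J=\lfloor c_0R^{1/(1+\kappa)}\rfloor$ with $c_0$ small, the error is $O(\exp(-cR^{1/(1+\kappa)}))$.
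\end{itemize}
\end{corollary}

\begin{proof}
For (a), write $\hat E(k)=\hat\Phi(k)\otimes\omega(k)$ for $k\ne0$ and use Theorem~\ref{t:reg}. The choices in (b) and (c) satisfy \eqref{window} for large $R$.
\end{proof}

For periodic media no smoothness is needed.

\begin{proposition}\label{p:per}
In setting (C), let $n=d$, let $\Lambda$ be invertible and let $\xi$ be arbitrary. Instead of \eqref{hyp}, assume that $A$ is measurable in $\theta$, that $A(\cdot,0)$ is bounded, and that $A$ is $\alpha$-strongly monotone and $\beta$-Lipschitz in $p$. There are $C_0,C,c>0$ such that $R\ge C_0J$ implies $|A^0_{R,J}(\xi)-A^0(\xi)|\le Ce^{-cJ}$. In particular, the error decays exponentially in $R$ for $J=\lfloor R/C_0\rfloor$.
\end{proposition}

\subsection{Finite elements and elasticity}

Consider a law of type (C), discretized by multilinear elements on the mesh $h\Z^d$ with lumped mass. Take the stencil $\{0,1\}^d\setminus\{0\}$. Let $I_p$ be the multilinear function with $I_p(0)=0$ and $I_p(v_i)=p_i$. After rescaling, the discrete equations are of type (D), with frequency matrix $h\Lambda$ and law
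\[
A^h(\theta,p)\cdot p'=\int_{[0,1]^d}A(\theta+h\Lambda y,\nabla I_p(y))\cdot\nabla I_{p'}(y)\,dy .
\]
A macroscopic gradient $G$ corresponds to the load $(Gv_i)_i$. The law $A^h$ satisfies \eqref{hyp} with modified $\alpha,\beta$, and it is analytic if $A$ is. Hence Theorem~\ref{t:res} applies to the discretization of every system \eqref{hyp}, even one with singular correctors. It bounds the distance to the discrete homogenized law, with constants that depend on $h$.

Smooth laws of small-strain elasticity that are Lipschitz and strongly monotone in the symmetric gradient are also covered. Adding a small positive multiple of $(\operatorname{tr}p)I-p^T$ leaves the differential equations unchanged and makes the law strongly monotone in $p$.

\section{Regularity of the cell solution}\label{s:reg}

The proof of Theorem~\ref{t:reg} has three steps.
\begin{description}
\item[Step 1:] We state a linear estimate and introduce regularized correctors.
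\item[Step 2:] A continuity argument shows that the regularized correctors are uniformly H\"older continuous in $\theta$, with values in $L^2_{\rm loc}$.
\item[Step 3:] We pass from H\"older continuity to smoothness and analyticity.
\end{description}

\subsection{A linear estimate and regularized correctors}

In the following proposition it is essential that only $r_*$ depends on $b_0$.

\begin{proposition}\label{p:CZ}
For $q\ge2$ there are $\eta>0$ and $C$, depending only on $q$ and the structural data, with the following property. For every smooth elliptic field $b_0$ on $\T^n$ and every $\Lambda$ there is $r_*\ge1$ such that, whenever $r\ge r_*$, $\theta\in\T^n$, $b$ is elliptic and
\[
\|b-b_0(\theta+\Lambda\,\cdot)\|_r\le\eta,\qquad \nabla^*(b\nabla z+f)=0\ \text{ in }\X,
\]
we have, for all $L=2^jr$ with $j\in\mathbb N$,
\[
\bigg(2^{-jd}\sum_Q\Big(\fint_{8Q}|\nabla z|^2\Big)^{q/2}\bigg)^{1/q}\le C\big(|\nabla z|_{8L}+\|f\|_r\big).
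\]
The sum runs over the cubes of side $r$ that tile $K_L$.
\end{proposition}

The proof is given in Appendix~\ref{s:app}.

Call $z$ \emph{temperate} if $\int(1+|x|)^{-d-1}(|z|^2+|\nabla z|^2)<\infty$. Let $0<\lambda\le1$ and $\rho\ge\lambda^{-1/2}$. Suppose that a temperate $z$ solves $\lambda z+\nabla^*(b\nabla z+f)=\sqrt\lambda\,g$ with $b$ elliptic. Test with $\psi^2z$, where $\psi=\exp(-c|x-y|/\rho)$ and $c$ is small. By \eqref{W},
\begin{equation}\label{uloc}
\|\nabla z\|_\rho+\sqrt\lambda\,\|z\|_\rho\le C(\|f\|_\rho+\|g\|_\rho).
\end{equation}
The same test shows that
\[
\lambda\phi^\theta_\lambda+\nabla^*A_\theta(x,E^\theta_\lambda)=0,\qquad E_\lambda^\theta=\xi+\nabla\phi^\theta_\lambda,
\]
has a unique temperate solution, which is the limit of the Dirichlet solutions on growing cubes. Uniqueness gives $E_\lambda^{\theta+\Lambda y}=E^\theta_\lambda(\cdot+y)$. By \eqref{uloc} with $f=A_\theta(x,\xi)$,
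\begin{equation}\label{C1}
\|E^\theta_\lambda\|_\rho+\sqrt\lambda\,\|\phi^\theta_\lambda\|_\rho\le C_1\qquad(\rho\ge\lambda^{-1/2}),
\end{equation}
where $C_1$ does not depend on $\lambda,\theta,\rho$.

The difference $z=\phi_\lambda^{\theta+h}-\phi^\theta_\lambda$ solves
\begin{equation}\label{diff}
\begin{gathered}
\lambda z+\nabla^*(b\nabla z+f)=0,\\
b=\int_0^1\partial_pA_\theta(x,E_\lambda^\theta+t\nabla z)\,dt,\qquad |f|\le\beta|h|(1+|E_\lambda^{\theta+h}|).
\end{gathered}
\end{equation}
The difference $\phi^\theta_\lambda-\phi^\theta_{\lambda'}$ solves a similar equation, with $f=0$ and right-hand side $(\lambda'-\lambda)\phi^\theta_{\lambda'}$. So \eqref{uloc} shows that $(\lambda,\theta)\mapsto E^\theta_\lambda$ is continuous on $(0,1]\times\T^n$ for each norm $\|\cdot\|_r$.

Let $\Phi_\lambda$ solve $\lambda\Phi_\lambda+D^*A(\cdot,E_\lambda)=0$ on $\T^n$, with $\Phi_\lambda\in L^2$ and $E_\lambda=\xi+D\Phi_\lambda\in L^2$. By Fubini's theorem and uniqueness, $E^\theta_\lambda=E_\lambda(\theta+\Lambda\,\cdot)$ for almost every $\theta$. Test with $\Phi_\lambda-\Psi$ for a smooth $\Psi$ and use \eqref{cell}. This gives
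\[
\alpha\|E_\lambda-E\|_{L^2}^2\le\tfrac\lambda4\|\Psi\|_{L^2}^2+\beta\|E_\lambda-E\|_{L^2}\|E-\xi-D\Psi\|_{L^2}.
\]
Hence $E_\lambda\to E$ in $L^2(\T^n)$, and
\begin{equation}\label{L2}
\int_{\T^n}|E^\theta_\lambda-E^\theta_{\lambda'}|_r^2\,d\theta=\|E_\lambda-E_{\lambda'}\|_{L^2}^2\longrightarrow0\qquad(\lambda,\lambda'\to0).
\end{equation}
This quantity does not depend on $r$.

\subsection{Proof of Theorem \ref{t:reg}(i)}

\emph{Choice of the constants.} Let $\eta$ be given by Proposition~\ref{p:CZ} for $q=2n$ in dimension $d+1$. In (D), the stencil is extended by $\mathbf e_{d+1}$. Since $\partial_pA$ is bounded and continuous, for each $M$ there is $C_M$ with
\[
|\partial_pA(\theta,p')-\partial_pA(\theta,p)|\le\eta/4+C_M|p'-p|+2\beta|p|/M .
\]
Thus there is $\eps\in(0,1)$, independent of $r\ge1$ and $\theta$, such that
\begin{equation}\label{eps}
\|F\|_r\le C_1,\quad\|F'-F\|_r\le2\eps\quad\Longrightarrow\quad\|\partial_pA_\theta(\cdot,F')-\partial_pA_\theta(\cdot,F)\|_r\le\eta/2 .
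\end{equation}

Let $\lambda_0\in(0,1]$, to be fixed below, and set $B^\theta=\partial_pA_\theta(\cdot,E^\theta_{\lambda_0})$. There is a smooth elliptic field $b_0$ on $\T^n$ with
\begin{equation}\label{b0}
\|B^\theta-b_0(\theta+\Lambda\,\cdot)\|_r\le\eta/2\qquad\text{for all }\theta\text{ and all }r\ge1 .
\end{equation}
In (D), the function $\theta\mapsto B^\theta(0)$ is continuous, and we mollify it on $\T^n$. In (C), the map $\theta\mapsto B^\theta\in L^2(K_2)$ is continuous and has compact range. Its mollifications $\zeta*B^\theta$ in $x$ therefore approximate it in $L^2(K_1)$, uniformly in $\theta$. They have the form $\tilde b(\theta+\Lambda x)$ with the continuous function $\tilde b(\theta)=(\zeta*B^\theta)(0)$, which we mollify on $\T^n$. Averaging preserves ellipticity, so \eqref{b0} follows.

Fix $r\ge\lambda_0^{-1/2}$ which also exceeds the radius $r_*$ of Proposition~\ref{p:CZ} for the field $b_0\oplus I$ and the frequency matrix $(\Lambda,0)$. Set
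\[
W(\lambda)=\sup_\theta|E^\theta_\lambda-E^\theta_{\lambda_0}|_r=\sup_\theta\|E^\theta_\lambda-E^\theta_{\lambda_0}\|_r .
\]
This function is continuous on $(0,\lambda_0]$, and $W(\lambda_0)=0$.

\emph{An a priori H\"older bound.} We claim that $W(\lambda)\le\eps$ implies
\begin{equation}\label{holder}
|E^\theta_\lambda-E_\lambda^{\theta'}|_r\le C_2|\theta-\theta'|^{1/2},
\end{equation}
where $C_2$ does not depend on $\lambda$, $\lambda_0$, $b_0$ or $r$.

Let $h$ be so small that $\|E_\lambda^{\theta+h}-E^\theta_\lambda\|_r\le\eps$ for all $\theta$. By \eqref{C1} for $\lambda_0$, \eqref{eps} and \eqref{b0}, the data in \eqref{diff} satisfy
\[
\|b-b_0(\theta+\Lambda\,\cdot)\|_r\le\eta,\qquad\|f\|_r\le\beta(C_1+2)|h| .
\]
We remove the zero order term by Agmon's device of adding a variable \cite{Agm}. Let $\nu=\sqrt\lambda$ in (C) and $\nu=2\arcsin(\sqrt\lambda/2)$ in (D). The function $Z(x,t)=z(x)\cos\nu t$ solves a system in dimension $d+1$ with coefficient $b\oplus I$, datum $(f\cos\nu t,0)$ and no zero order term. By \eqref{uloc}, $|\nabla Z|_{8L}\le C|h|$ for large $L$.

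Apply Proposition~\ref{p:CZ} to $Z$. For a cube $Q\times I$ of side $r$,
\[
\fint_{8Q\times8I}|\nabla Z|^2\ge\frac18\fint_{8Q}|\nabla z|^2\ \fint_I\cos^2\nu t .
\]
The mean over $I$ of the last factor tends to $1/2$ as $L\to\infty$. Jensen's inequality gives, for large $L=2^jr$ and all $\theta$,
\[
2^{-jd}\sum_Q\Big(\fint_{8Q}|E_\lambda^{\theta+h}-E_\lambda^\theta|^2\Big)^{q/2}\le C|h|^q .
\]
Each $8Q$ contains a cube $y+K_r$ with $y\in\X$. Integrating in $\theta$ and translating by $\Lambda y$, we obtain
\[
\int_{\T^n}|E_\lambda^{\theta+h}-E_\lambda^\theta|_r^q\,d\theta\le C|h|^q
\]
for all small $h$. For fixed $\theta'$, the continuous function $\theta\mapsto|E^\theta_\lambda-E_\lambda^{\theta'}|_r$ therefore has a gradient bounded in $L^{2n}(\T^n)$. It vanishes at $\theta'$, so Morrey's inequality gives \eqref{holder}.

\emph{Closing the argument.} Suppose that $W(\lambda)\le\eps$. The bound \eqref{holder} holds for both $\lambda$ and $\lambda_0$. Hence $g(\theta)=|E^\theta_\lambda-E^\theta_{\lambda_0}|_r$ has $C^{1/2}$ seminorm at most $2C_2$, and
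\begin{equation}\label{interp}
\sup g\le2C_2t^{1/2}+Ct^{-n/2}\|g\|_{L^2(\T^n)}\qquad(0<t<1/2).
\end{equation}
Choose $t$ so that the first term is at most $\eps/4$. By \eqref{L2}, choose $\lambda_0$ so that the second is at most $\eps/4$ for all $\lambda\le\lambda_0$. This is legitimate because $C_2$, $\eps$ and the quantity in \eqref{L2} do not depend on $b_0$ or $r$, and $C_2,\eps$ do not depend on $\lambda_0$.

Thus $W(\lambda)\le\eps$ implies $W(\lambda)\le\eps/2$. By continuity, $W\le\eps/2$ on $(0,\lambda_0]$, and \eqref{holder} holds on this whole interval.

Now apply \eqref{interp} and \eqref{L2} to $g=|E_\lambda^\theta-E^\theta_{\lambda'}|_r$. They show that $E^\theta_\lambda$ converges in $\|\cdot\|_r$ as $\lambda\to0$, uniformly in $\theta$. The limit $E^\theta$ has the stated covariance and H\"older continuity, and $E^\theta-\xi$ is a gradient. For almost every $\theta$ it equals $E(\theta+\Lambda\,\cdot)$ and so solves the equation. By continuity it solves the equation for every $\theta$. \qed

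\subsection{Proof of Theorem \ref{t:reg}(ii)}

The next lemma is proved by an elementary form of Bony's paralinearization \cite{Bon}.

\begin{lemma}\label{l:boot}
If the solution of \eqref{cell} belongs to $C^\gamma(\T^n)$ for some $\gamma\in(0,1)$, then it is smooth.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and even, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Let $S_K$ be the multiplier $\chi(k/K)$, and set $a(K)=\|(1-S_K)E\|_{L^2}$. For $1\le K'\le K/2$ put
\[
G=S_{K'}E,\qquad H=E-G,\qquad b=\partial_pA(\cdot,G),\qquad T=1-S_K .
\]
Then $\|H\|_{L^\infty}\le CK'^{-\gamma}$ and $\|b\|_{C^\gamma}\le C$. Therefore
\[
A(\cdot,E)=A(\cdot,G)+bH+\varrho,\qquad\|\varrho\|_{L^2}\le CK'^{-\gamma}a(K').
\]
The kernel of $S_K$ has $\gamma$-th absolute moment $O(K^{-\gamma})$, so $\|[T,b]\|_{L^2\to L^2}\le CK^{-\gamma}$. Bernstein's inequality gives $\|A(\cdot,G)\|_{C^M}\le C_MK'^M$. Hence $\|TA(\cdot,G)\|_{L^2}\le C_M(K'/K)^M$ for every $M$.

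We have $TH=TE\in\Pi L^2$, and $\langle TA(\cdot,E),TE\rangle=0$ by \eqref{cell}. Since $b$ is elliptic,
\[
a(K)\le CK'^{-\gamma}a(K')+C_M(K'/K)^M .
\]
Suppose that $a(K)=O(K^{-s})$ for some $s\ge0$. Take $K'=K^t$ with $t=(s+\gamma/2)/(s+\gamma)<1$, and take $M$ large. Then $a(K)=O(K^{-s-\gamma/2})$. Starting from $s=0$, we reach every exponent.
\end{proof}

If $E$ is smooth, then $E^\theta=E(\theta+\Lambda\,\cdot)$ for all $\theta$ by part (i), so $\xi$ is regular. Conversely, let $\xi$ be regular. By covariance and Fubini's theorem, $E(\theta)=E^\theta(0)$ almost everywhere. In (D) this function is H\"older continuous by part (i).

In (C) we use the following local regularity criterion for systems satisfying \eqref{hyp}, see Refs.~\cite{GM,DG}. There is $\gamma>0$, and for each $M$ there are $\eps_0,\rho_0>0$, all independent of $\theta$, with this property. If $\nabla^*A_\theta(x,\nabla u)=0$ in a ball $B_\rho$ with $\rho\le\rho_0$, and
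\[
\Big|\fint_{B_\rho}\nabla u\Big|<M,\qquad\fint_{B_\rho}\Big|\nabla u-\fint_{B_\rho}\nabla u\Big|^2<\eps_0,
\]
then $\|\nabla u\|_{C^\gamma(B_{\rho/2})}\le C(M,\rho)$.

Each $E^\theta$ is continuous, so it satisfies these inequalities on some ball centred at $0$. By part (i) they persist for nearby $\theta$. Compactness of $\T^n$ gives a ball on which all $E^\theta$ are uniformly bounded in $C^\gamma$. Thus, for all small $\rho$,
\[
|E^\theta(0)-E^{\theta'}(0)|\le C\rho^\gamma+C\rho^{-d/2}|\theta-\theta'|^{1/2}.
\]
So $E$ is H\"older continuous in both settings, and it is smooth by Lemma~\ref{l:boot}.

Finally, we treat the translation as a parameter, as in Ref.~\cite{Ang}. For $s\ge n+1$, the map
\[
\R^n\times\M\times\Pi H^s\ni(h,\zeta,F)\longmapsto\Pi A(\cdot+h,E+\zeta+F)\in\Pi H^s
\]
is smooth near $0$, and analytic if $A$ is. Its derivative in $F$ at $0$ is invertible by Lemma~\ref{l:weight}. The implicit function theorem gives a smooth, respectively analytic, family of zeros $F(h,\zeta)$. By uniqueness in \eqref{cell}, $E+\zeta+F(h,\zeta)$ is the cell solution for the load $\xi+\zeta$, translated by $h$. It lies in $C^1$, so nearby loads are regular by Lemma~\ref{l:boot}. Evaluation at a point of $\T^n$ shows that the cell solution is jointly smooth, respectively analytic, in $(\theta,\xi)$. The same then holds for $A^0$ by \eqref{A0}. \qed

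\section{Error analysis}\label{s:err}

We now prove Theorem~\ref{t:res}. By \eqref{window}, $\sqrt\tau\ge C_0/\delta(1)$. So we may assume that $\sqrt\tau$ is large compared with $1$ and with the stencil. Testing \eqref{local} with $u_j$ gives
\begin{equation}\label{crude}
\int\big(\tau^{-1}|u_j|^2+|\nabla u_j|^2\big)\le CjR^d .
\end{equation}
Together with \eqref{filter}, this bounds the error when $J$ is bounded. We may therefore also assume that $J$ is large.

Define the iterates on the torus by
\begin{equation}\label{torus}
\Psi_0=0,\qquad\frac{\Psi_j-\Psi_{j-1}}\tau+D^*A(\cdot,\xi+D\Psi_j)=0,
\end{equation}
and set $\bar u_j(x)=\Psi_j(\theta+\Lambda x)$. We split the error as $A^0_{R,J}(\xi)-A^0(\xi)=I^1+I^2+I^3$, where
\begin{align*}
I^1&=\int A_\theta(x,E^\theta)\,\mu-A^0(\xi)&&\text{(averaging)},\\
I^2&=\int\big(A_\theta(x,\xi+\nabla\bar u_J)-A_\theta(x,E^\theta)\big)\mu&&\text{(truncation)},\\
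I^3&=\int\big(A_\theta(x,\xi+\nabla u_J)-A_\theta(x,\xi+\nabla\bar u_J)\big)\mu&&\text{(boundary)}.
\end{align*}

\subsection{Bound for $I^1$}

Let $P=A(\cdot,E)$. If $C_0\ge16$, then \eqref{filter} and \eqref{window} give
\begin{equation}\label{I1}
|I^1|\le2^{-J}\sum_{0<|k|\le J}|\hat P(k)|+\sum_{|k|>J}|\hat P(k)| .
\end{equation}
By Theorem~\ref{t:reg}, this is $O(J^{-s})$ for every $s$, and $O(e^{-cJ})$ in the analytic case.

\subsection{Bound for $I^2$}

\begin{lemma}\label{l:I2}
If $\sigma$ is small, and then $C_0$ and $J$ are large, we have $\Psi_j,D\Psi_j\in X$ and $\|\Psi_j\|_{L^\infty}\le C\sqrt\tau$ for $j\le J$. Moreover,
\[
|I^2|\le\beta\|\xi+D\Psi_J-E\|_{L^\infty}\le C\big(2^{-J}+\varpi(J)^{-1}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Monotonicity in $X$.} Let $b=\partial_pA(\cdot,E)$. By Theorem~\ref{t:reg} we can choose $\sigma$ so that Lemma~\ref{l:weight} applies to $b$ and $\sum_k\varpi(|k|)^4|\hat E(k)|^2<\infty$. The remainder
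\[
\mathcal R(F)=A(\cdot,E+F)-A(\cdot,E)-bF
\]
is a $C^1$ map near $0$ in $X$, with vanishing derivative at $0$. In the smooth case this is the usual composition property of $H^s$. In the analytic case, expand $A(\theta,E(\theta)+p)$ in powers of $p$. For small $\sigma$, Cauchy's estimates bound the coefficients of order $l$ by $C^{l+1}$ in the algebra $X$, and the claim follows.

Hence $\mathcal R$ is $\alpha/4$-Lipschitz on a closed ball of $X$ of some radius $\rho$. Let $\pi$ be the nearest point projection onto this ball. The map $\mathcal N(F)=bF+\mathcal R(\pi F)$ is $\alpha/2$-strongly monotone and $2\beta$-Lipschitz on all of $X$.

\emph{The iterates stay in the ball.} Write $E=\xi+D\Phi^J+H$, where $\Phi^J$ contains the modes $0<|k|\le J$ and $H$ contains the modes $|k|>J$. Then
\[
\tau^{-1}\|\Phi^J\|_X^2\le\frac{\|E\|_X^2}{\tau\delta(J)^2}\le\frac C{C_0^2},\qquad\|H\|_X\le\frac C{\varpi(J)} .
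\]
Set $V_0=-\Phi^J$ and solve successively
\[
\frac{V_j-V_{j-1}}\tau+D^*\mathcal N(F_j)=0,\qquad F_j=DV_j-H .
\]
Each step is a strongly monotone problem in the Hilbert space $\{V\in X:DV\in X\}$, and each $V_j$ has mean zero. Testing with $V_j$ in $X$ gives
\begin{equation}\label{energy}
\tau^{-1}\|V_j\|^2+\tfrac\alpha2\|F_j\|^2\le\tau^{-1}\|V_{j-1}\|^2+C\|H\|^2
\end{equation}
in the norm of $X$. For $j\le J$ the left-hand side is therefore at most $C(C_0^{-2}+J\varpi(J)^{-2})$. If $C_0$ and $J$ are large, this forces $\|F_j\|_X\le\rho$.

It follows that $\mathcal N(F_j)=A(\cdot,E+F_j)-A(\cdot,E)$. Since $D^*A(\cdot,E)=0$, the functions $V_j+\Phi^J$ solve \eqref{torus}. Thus
\[
\Psi_j=V_j+\Phi^J,\qquad F_j=\xi+D\Psi_j-E,\qquad\|\Psi_j\|_X\le C\sqrt\tau .
\]

\emph{Decay in $L^2$.} By the pointwise monotonicity of $A$, inequality \eqref{energy} now also holds in $L^2$. The fields $DV_j$ and $F_j$ have the same modes with $|k|\le J$. Hence
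\[
\tau^{-1}\|V_j\|_{L^2}^2\le\frac{\|F_j\|_{L^2}^2}{\tau\delta(J)^2}+\frac{\|V_j\|_X^2}{\tau\varpi(J)^2}\le C_0^{-2}\|F_j\|_{L^2}^2+C\varpi(J)^{-2}.
\]
For $C_0^2\ge8/\alpha$ we obtain $\|F_{j+1}\|_{L^2}^2\le\frac14\|F_j\|_{L^2}^2+C\varpi(J)^{-2}$. Therefore $\|F_J\|_{L^2}\le C(2^{-J}+\varpi(J)^{-1})$. The interpolation inequality $\|F\|_{L^\infty}^2\le C\|F\|_{L^2}\|F\|_{H^{n+1}}$ finishes the proof.
\end{proof}

Since $X\subset C^1$, the functions $\bar u_j$ satisfy the equation in \eqref{local} on all of $\X$, for every $\theta$.

\subsection{Bound for $I^3$}

This estimate uses only monotonicity and Lipschitz continuity. It takes the place of the heat kernel bounds in Ref.~\cite{AAP}.

\begin{lemma}\label{l:I3}
If $|\bar u_j|_R^2\le CJ\tau$ for $j\le J$, then $|I^3|\le Ce^{-cJ}$.
\end{lemma}

\begin{proof}
Let $z_j=u_j-\bar u_j$. Then $z_0=0$, and $|z_j|_R^2\le CJ\tau$ by \eqref{crude}. For $a\in(0,1)$ set
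\[
\psi(x)=\Big(e^{-a\dist(x,K_{R/2})/\sqrt\tau}-e^{-aJ/8}\Big)_+ .
\]
Since $J\sqrt\tau=R$, this function vanishes outside $K_{3R/4}$. On $\overline{K_{R/2}}$ it is at least $1-e^{-a/8}$. Also, $L_\psi$ vanishes outside $K_R$, and $L_\psi\le Ca\tau^{-1/2}(\psi+e^{-aJ/8})$.

Subtract the equations for $u_j$ and $\bar u_j$, test with $\psi^2z_j$, and use \eqref{W}. With $Y_j=\tau^{-1}R^{-d}\int\psi^2|z_j|^2$ we find
\[
Y_j-Y_{j-1}+\alpha R^{-d}\int\psi^2|\nabla z_j|^2\le C_3a^2Y_j+CJe^{-aJ/4},
\]
where $C_3$ is structural. Fix $a$ so small that $1-C_3a^2\ge e^{-a/8}$. Induction gives $Y_j\le CJ^2e^{-aJ/8}$ for $j\le J$. The same bound then holds for $R^{-d}\int\psi^2|\nabla z_J|^2$. By \eqref{filter},
\[
|I^3|^2\le\beta^2\int|\nabla z_J|^2\mu\le CJ^{d+2}e^{-aJ/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
Add the bounds in \eqref{I1}, Lemma~\ref{l:I2} and Lemma~\ref{l:I3}. To obtain order $s$ in the smooth case, use a weight with exponent at least $\max(2s,n+1)$.
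\end{proof}

\begin{proof}[Proof of Proposition \ref{p:per}]
Here $\max_i|\omega_i(k)|\ge c|k|$. Hence $E=\xi+D\Phi$ with $\Phi\in H^1(\T^d)$ of mean zero, and \eqref{torus} is solvable in $H^1(\T^d)$. For $V_j=\Psi_j-\Phi$, the energy and Poincar\'e inequalities give
\[
2\alpha\|DV_j\|_{L^2}^2\le\tau^{-1}\|V_{j-1}\|_{L^2}^2\le CC_0^{-2}\|DV_{j-1}\|_{L^2}^2 .
\]
Thus $\|V_j\|_{H^1}\le C2^{-j}$ for large $C_0$. By periodicity, mean squares over $K_R$ are bounded by a constant times those over $\T^d$. So Lemma~\ref{l:I3} applies, and \eqref{filter} gives $|I^2|\le CJ^{d/2}2^{-J}$. Finally, for large $C_0$ and $J>d$, \eqref{filter} gives $|I^1|\le C\sum_{k\ne0}(2|k|)^{-J}\le C2^{-J}$. Bounded values of $J$ are covered by \eqref{crude}.
\end{proof}

\section{Computational efficiency}\label{s:cost}

A method with first order resonance error needs about $tol^{-d}$ unknowns to reach a tolerance $tol$. For the present method, even the simplest explicit solver gives a polylogarithmic cost.

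\begin{corollary}
In setting (D), assume \eqref{hyp}, let $A$ be analytic, and let $\Lambda$ be Diophantine with exponent $\kappa$. For every $\xi$, the flux $A^0(\xi)$ can be computed to accuracy $tol\in(0,1/2)$ with
\[
O\big(|\log tol|^{\,d(1+\kappa)+4\kappa+2}\big)
\]
evaluations of $A_\theta$ and arithmetic operations.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:res} we may take $J\asymp|\log tol|$ and $R\asymp J^{1+\kappa}$, so that $\tau\asymp J^{2\kappa}$. On $\ell^2(K_R\cap\Z^d)$, the map $\mathcal G(u)=u+\tau\nabla^*A_\theta(x,\xi+\nabla u)$ is $1$-strongly monotone and $M$-Lipschitz with $M=C\tau$. The iteration $u\mapsto u-M^{-2}(\mathcal G(u)-u_{j-1})$ contracts by the factor $(1-M^{-2})^{1/2}$. Started from zero, it reaches accuracy $c\,tol/J$ after $O(\tau^2J)$ sweeps, by \eqref{crude}. Since $\mathcal G^{-1}$ is non-expansive, the errors of the $J$ time steps at most add up. Each sweep costs $O(R^d)$, so the total is $O(J^2\tau^2R^d)$.
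\end{proof}

\section{Conclusion}

For smooth strongly monotone systems in quasi-periodic media, the corrector gradient is smooth on the torus of phases unless it has a local singularity. No arithmetic condition and no smallness are needed for this, and on lattices the conclusion is unconditional. As a consequence, a nonlinear parabolic local problem has a resonance error of infinite order for Diophantine frequencies. The decay in $R$ is stretched exponential for analytic laws, and exponential for rough periodic media.

The results have three limitations. The constants in Theorem~\ref{t:reg} rest on the qualitative convergence \eqref{L2}, so they are not explicit. We prove no rate for undiscretized, non-periodic systems with singular correctors. Finally, the analysis is asymptotic, and we report no numerical experiments.

\appendix
\section{Proof of Proposition \ref{p:CZ}}\label{s:app}

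Constants in this appendix are structural, apart from their dependence on $q$ in the last step. The first lemma is a large-scale Lipschitz estimate in the manner of Avellaneda and Lin \cite{AL}. As observed in Ref.~\cite{GNO}, sublinear growth of the correctors is enough for it. The use of differences along a period goes back to Moser and Struwe \cite{MS}.

\begin{lemma}\label{l:lip}
For every smooth elliptic $b_0$ on $\T^n$ and every $\Lambda$ there is $r_*$ with the following property. Let $Q'\subset Q$ be concentric cubes of side at least $r_*$, let $\theta\in\T^n$, and let $\nabla^*(b_0(\theta+\Lambda x)\nabla v)=0$ in $Q$. Then
\[
\fint_{Q'}|\nabla v|^2\le C\fint_Q|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Changing $\theta$, we may centre the cubes at the origin. In (D) this also changes the sides by a bounded amount, which only affects $C$.

\emph{Corrected affine functions.} For $G\in\R^{m\times d}$, let $H_G\in\nabla(Gx)+\Pi L^2$ solve $\Pi(b_0H_G)=0$. It is smooth by Lemma~\ref{l:weight}. For $k\ne0$ write $\hat H_G(k)=c_k\otimes\omega(k)$, with $c_k=0$ if $\omega(k)=0$. Define
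\[
y_G(x)=Gx+\sum_{k\ne0}c_ke^{2\pi\mathrm ik\cdot\theta}\big(e^{2\pi\mathrm ik\cdot\Lambda x}-1\big).
\]
The $k$-th term is bounded by $\min(2|c_k|,C|\hat H_G(k)||x|)$. Hence $\nabla y_G=H_G(\theta+\Lambda\,\cdot)$, and $y_G$ is an entire solution depending linearly on $G$. Fix a small $\eps>0$. By dominated convergence and \eqref{CM}, for all large $r$ and uniformly in $\theta$,
\begin{equation}\label{sub}
\sup_{K_r}|y_G-Gx|\le\eps r|G|,\qquad|\nabla y_G|_r\le C|G| .
\end{equation}

\emph{Periodic approximation.} Let $v$ be a solution in $K_r$ with $|\nabla v|_r=1$. The positive integers $\ell$ with
\[
\dist(\ell\Lambda,\Z^{n\times d})\le\eps^2/(1+\operatorname{Lip}b_0)
\]
have bounded gaps, since they are return times of a rotation of a torus. For large $r$ one of them lies in $[\eps r/2,\eps r]$. Let $P$ be an integer matrix nearest to $\ell\Lambda$. The field $\tilde b(x)=b_0(\theta+Px/\ell)$ is $\ell\Z^d$-periodic, and it differs from $b_0(\theta+\Lambda x)$ by at most $C\eps$ on $K_r$.

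Let $\tilde v$ solve $\nabla^*(\tilde b\nabla\tilde v)=0$ in $K_{r/2}$, with $\tilde v=v$ outside. The energy and Poincar\'e inequalities give $|\nabla\tilde v|_r\le C$ and $|v-\tilde v|_r\le C\eps r$.

\emph{Approximation by an affine function.} Put $\Delta_iu=u(\cdot+\ell\mathbf e_i)-u$. Iterated differences of $\tilde v$ solve the same system. We alternate \eqref{CM} with the $L^2$ bound of $\Delta_iu$ by $\ell\,\nabla u$, on shrinking cubes. This gives
\[
|\Delta^\iota\tilde v|_{r/3}\le C\ell^{|\iota|}r^{1-|\iota|}\qquad\text{for multi-indices with }1\le|\iota|\le d+2 .
\]
Let $\bar v$ be obtained by convolving $\tilde v$ a total of $d+2$ times with the uniform density on $[-\ell,0]^d$. Then $\partial^\iota\bar v$ is an average of translates of $\ell^{-|\iota|}\Delta^\iota\tilde v$ by vectors of length at most $C\ell$. Sobolev's inequality yields
\[
\sup_{K_{r/4}}\big(|\partial\bar v|+r|\partial^2\bar v|\big)\le C .
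\]
Moreover $|\tilde v-\bar v|_{r/4}\le C\ell\le C\eps r$.

Let $G=\partial\bar v(0)$, so that $|G|\le C$. For $\vartheta\le1/8$, Taylor's formula and \eqref{sub} give
\[
|v-\bar v(0)-y_G|_{2\vartheta r}\le Cr\big(\vartheta^2+\eps\vartheta^{-d/2}\big).
\]
By \eqref{CM}, $|\nabla(v-y_G)|_{\vartheta r}\le C(\vartheta+\eps\vartheta^{-1-d/2})$. Choose structural constants $\vartheta$ and then $\eps$ so that this is at most $1/2$. Then choose $r_*$ so that all of the above holds for $r\ge r_*$.

\emph{Iteration.} Apply the last estimate to $v-y_G$ in $K_{\vartheta r}$, and continue. As long as $\vartheta^ir\ge r_*$, we obtain matrices $G_i$ with
\[
|G_i|\le C\sum_{l<i}2^{-l},\qquad|\nabla(v-y_{G_i})|_{\vartheta^ir}\le2^{-i}.
\]
By \eqref{sub}, $|\nabla v|_{\vartheta^ir}\le C$. The intermediate sides follow by inclusion.
\end{proof}

We conclude with the stopping time argument of Caffarelli and Peral \cite{CP}, stopped at scale $r$.

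\begin{proof}[Proof of Proposition \ref{p:CZ}]
Let $r_*$ be as in Lemma~\ref{l:lip}, and large compared with the stencil. Let $\eta\le1$. A \emph{dyadic cube} will mean a dyadic subcube of $K_L$ of side at least $r$. Write $[Q]=\fint_{8Q}|\nabla z|^2$. Suppose that $Q$ is dyadic and
\[
[Q]\le t,\qquad t\ge\|f\|_r^2/\eta .
\]

Let $z_1$ solve $\nabla^*(b\nabla z_1)=0$ in $7Q$, with $z_1=z$ outside. Then $\fint_{8Q}|\nabla(z-z_1)|^2\le C\eta t$. Let $v$ solve the homogeneous system with coefficient $b_0(\theta+\Lambda x)$ in $4Q$, with $v=z_1$ outside. The energy estimate, H\"older's inequality and the Meyers inequality for $z_1$ give
\[
\fint_{4Q}|\nabla(z_1-v)|^2\le C\fint_{5Q}|b-b_0(\theta+\Lambda x)|^2|\nabla z_1|^2\le C\eta^ct
\]
for a structural $c\in(0,1]$. Hence $\fint_{4Q}|\nabla(z-v)|^2\le C\eta^ct$ and $\fint_{4Q}|\nabla v|^2\le Ct$.

Let $Q'\subset Q$ be dyadic, with side at most one eighth of the side of $Q$. Then $8Q'\subset2Q$, and Lemma~\ref{l:lip} gives $\fint_{8Q'}|\nabla v|^2\le C_4t$. Larger dyadic subcubes satisfy $[Q']\le8^dt$. Set $B=\max(8^d,2C_4+2)$. Every dyadic $Q'\subset Q$ with $[Q']>Bt$ then satisfies
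\[
8Q'\subset2Q,\qquad\fint_{8Q'}|\nabla(z-v)|^2>t .
\]
By the weak type inequality for the maximal function, these cubes cover a volume of at most $C\eta^c|Q|$. The maximal ones satisfy $[Q']\le2^dBt$, by comparison with their parents.

Start from $Q=K_L$ and $t_0=|\nabla z|_{8L}^2+\|f\|_r^2/\eta$, and repeat the argument in each maximal cube. After $i$ steps we find that the cubes of side $r$ with $[Q]>(2^dB)^it_0$ cover a volume of at most $(C\eta^c)^iL^d$. Choose $\eta$ so that $C\eta^c(2^dB)^{q/2}\le1/2$. Summing over $i$ bounds the mean of $[Q]^{q/2}$ by $Ct_0^{q/2}$, which is the claim.
\end{proof}

\end{document}
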